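\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Layered Fan-Planarity and $k$-Planarity:\\ Two Layers Are Easy, Three Are Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every fixed number $h$ of layers, the complexity of deciding whether a graph has a proper $h$-layer drawing that is fan-planar, $k$-planar, or $k$-matching-planar, for any fixed $k\ge1$. All of these problems are NP-complete for $h\ge3$, and fan-planarity is so even for trees. For $h=2$ they are special cases of one polynomial-time algorithm, which handles every MSO-definable restriction that excludes a certain grid of crossings.
\end{abstract}

\section{Introduction}

In an \emph{$h$-layer drawing} of a graph, the vertices lie on $h$ horizontal lines and every edge is a segment between two consecutive lines. Such drawings, also called \emph{proper} layered drawings, underlie the Sugiyama framework~\cite{STT}. Dujmovi\'c et al.~\cite{DFK} showed that finding one is fixed-parameter tractable in $h$ plus the total number of crossings.

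We consider the case in which crossings are restricted only locally. A drawing is \emph{$k$-planar} if no edge has more than $k$ crossings. It is \emph{fan-planar}~\cite{KU} if the edges crossing any one edge share a vertex, and \emph{$k$-matching-planar}~\cite{HKW} if no edge is crossed by $k+1$ independent edges. Every $k$-planar drawing is $k$-matching-planar. For layered drawings, fan-planarity is the same as $1$-matching-planarity.

Two layers have received the most attention. Fan-planarity was solved for biconnected graphs by Binucci et al.~\cite{BCD}, for trees by Biedl et al.~\cite{BCK}, and for all graphs by Kobayashi and Okada~\cite{KO}. The last result builds on the polynomial-time algorithm of Kobayashi, Okada, and Wolff~\cite{KOW} for $k$-planarity with fixed $k$. Odak, Rollin, and Scheele~\cite{ORS} solved $k$-matching-planarity for fixed $k$ when the order of one layer is given. For more layers, Biedl et al.~\cite{BCK} proved that fan-planarity is fixed-parameter tractable in $h$ if the embedding is prescribed, and they left the general case open. Kobayashi, Okada, and Wolff~\cite{KOW} asked whether their algorithm extends to any fixed number of layers.

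We settle these problems for all fixed $h$ and $k$.

\begin{theorem}\label{thm:main}
Fix $h\ge2$ and $k\ge1$. Each of the problems of deciding whether a graph has an $h$-layer fan-planar, $k$-planar, or $k$-matching-planar drawing is solvable in polynomial time if $h=2$, and is NP-complete if $h\ge3$.
\end{theorem}

The hardness part follows from a stronger statement, which covers every restriction lying between $k$-planarity and $k$-matching-planarity.

\begin{theorem}\label{thm:gap}
For all fixed $h\ge3$ and $k\ge1$, it is NP-hard to distinguish graphs that have an $h$-layer $k$-planar drawing from graphs that have no $h$-layer $k$-matching-planar drawing, even among connected graphs of treewidth~$2$.
\end{theorem}

For fan-planarity no cycles are needed.

\begin{theorem}\label{thm:trees}
For every fixed $h\ge3$, deciding whether a tree has an $h$-layer fan-planar drawing is NP-complete.
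\end{theorem}

Both theorems remain true if the layer of each vertex is part of the input, as it is in the Sugiyama framework.

The two-layer algorithms of~\cite{KO,KOW} begin by reducing the maximum degree. On three layers this fails, because a vertex in the top layer can carry many long paths that hang into the other two layers. We force these paths to run alongside a frame that is divided into bins. Bins whose capacity is measured by crossings were used by Gima, Kobayashi, and Okada~\cite{GKO}, following Grigoriev and Bodlaender~\cite{GB}, for $1$-planarity in the plane. Their walls are large bundles of parallel paths, which do not stop an edge that may cross a whole fan. In our setting the frame might even jump over all the hanging paths through the top layer. We prevent this with small subdivided stars that exhaust the room between two layers.

On the algorithmic side we prove a general theorem. A \emph{$t$-grid} consists of a matching of size $t$ and $t$ further edges, each of which crosses every edge of the matching. A class of drawings is \emph{MSO-definable} if it is defined by a sentence that quantifies over vertices and vertex sets and refers to adjacency, the layers, and the orders within the layers.

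\begin{theorem}\label{thm:meta}
Fix $h\ge2$ and $t\ge1$, and let $\mathcal C$ be an MSO-definable class of $h$-layer drawings without $t$-grids. Whether a connected graph has a drawing in $\mathcal C$ can be decided in polynomial time
\begin{enumerate}
\item[(a)] if $h=2$, and
\item[(b)] for every $h$, if the maximum degree is bounded by a constant.
\end{enumerate}
\end{theorem}

Part (a) contains the two-layer polynomiality results of~\cite{KO,KOW}. It is new for $k$-matching-planarity with $k\ge2$. It also covers \emph{min-$k$-planarity}, in which one of any two crossing edges has at most $k$ crossings; the two-layer case was another question of~\cite{KOW}. The assumption on grids cannot be dropped unless $\mathrm P=\mathrm{NP}$, since testing for a 2-layer drawing without three pairwise crossing edges is NP-complete~\cite{ADD}. Part (b) is sharp in the following sense: for $h=3$, the graphs in our proof of Theorem~\ref{thm:gap} have only one vertex of degree greater than $4k+4$.

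\paragraph*{Notation and Terminology.}
Layers are numbered $1,\dots,h$ from top to bottom and may be empty. We write $u<w$ if $u$ is to the left of $w$ in the same layer. \emph{Strip $i$} consists of the edges between layers $i$ and $i+1$. Two edges of one strip cross if and only if they can be written as $xy$ and $x'y'$ with $x<x'$ and $y'<y$. The length of a path is its number of edges. Subgraphs are \emph{disjoint} if they share no vertex.

A \emph{wedge} is a path $yxy'$ whose ends lie in the same layer. It lies in one strip, and it \emph{passes} every vertex strictly between its ends. A \emph{leg} at a vertex $c$ is a path $cuw$, with \emph{middle} $u$, \emph{end} $w$, \emph{first edge} $cu$, and \emph{second edge} $uw$. If it is a wedge, it is a \emph{left leg} or a \emph{right leg} according to whether $w<c$ or $c<w$. Legs at $c$ are called disjoint if they share only $c$. To add a \emph{pendant leg} at $c$ is to add a leg whose middle and end are new vertices. In a disjoint union of paths, an edge is \emph{inner} if both of its ends have degree~$2$.

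\section{Three or More Layers}

\subsection{Barriers}

Throughout this subsection, we consider a $k$-matching-planar layered drawing. Note that an edge crosses at most $2k$ edges of any disjoint union of paths, since such a graph is the union of two matchings.

\begin{observation}\label{obs:pass}
Let $c$ be a vertex.
\begin{enumerate}
\item[(a)] Let $P$ be a path that avoids $c$ and whose ends lie in the layer of $c$, on opposite sides of $c$. If $P$ lies in one strip, or if $h=3$ and $c$ is in layer~$2$, then a wedge of $P$ passes $c$.
\item[(b)] If a wedge passes $c$, then every edge at $c$ that lies in the same strip and is disjoint from the wedge crosses it.
\end{enumerate}
\end{observation}
\begin{proof}
In (a), every second vertex of $P$ lies in the layer of $c$. For (b), let $yxy'$ be the wedge, with $y<c<y'$, and let $cu$ be the edge. It crosses $xy'$ if $x<u$, and it crosses $xy$ if $u<x$.
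\end{proof}

The next lemma refines the bounds on the number of legs used in~\cite{KO,KOW}.

\begin{lemma}\label{lem:capacity}
Suppose that each of $r$ wedges in one strip passes $c$ or is a right leg at $c$, and that no two of them share a vertex other than $c$. Then $r\le k+1$. The same holds with left legs.
\end{lemma}
\begin{proof}
Write the wedges as $y_ix_iy_i'$ with $y_i\le c<y_i'$ and $x_1<\dots<x_r$. The independent edges $x_iy_i'$ with $i<r$ all cross $x_ry_r$.
\end{proof}

In particular, $c$ has at most $2k+2$ disjoint legs in one strip. If it has that many, then $k+1$ of them go to each side, and we say that $c$ \emph{blocks} the strip.

\begin{lemma}\label{lem:barrier}
Suppose that $c$ lies on no cycle of length at most $6$ and blocks a strip. Let $S$ be the union of $2k+2$ disjoint legs at $c$ in this strip.
\begin{enumerate}
\item[(a)] No wedge of the strip passes $c$.
\item[(b)] Let $xy$ be an edge of the strip that is disjoint from $S$, with $y$ in the layer of $c$. If $c<y$, then $x$ is to the right of the middles of all these legs. If $y<c$, then $x$ is to the left of them.
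\end{enumerate}
\end{lemma}
\begin{proof}
(a) A wedge passing $c$ meets at most one of the legs, as otherwise $c$ would lie on a cycle of length at most $6$. Of the other $2k+1$ legs, $k+1$ go to the same side. Together with the wedge, they contradict Lemma~\ref{lem:capacity}.

(b) By symmetry, let $c<y$. Let $u$ be the rightmost middle, and suppose that $x<u$. Then $xy$ crosses $cu$. So do the second edges of the right legs that avoid $u$, and there are at least $k$ of those. Hence $k+1$ independent edges cross $cu$, a contradiction.
\end{proof}

We will also compare the lengths of paths that run alongside each other.

\begin{lemma}\label{lem:volume}
Let $K$ be a disjoint union of paths in one strip, with no two edges of $K$ crossing. Let $e$ be an edge that is disjoint from $K$ and does not cross two independent edges of $K$. Then $e$ crosses at most one inner edge of $K$.
\end{lemma}
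\begin{proof}
Suppose that $e=xy$ crosses two inner edges. They share a vertex, so we can write them as $pq$ and $qr$. By symmetry, we may assume that $y<q$ and $p<r<x$. Let $r'$ be the neighbor of $r$ in $K$ other than $q$. The edges $rr'$ and $pq$ are independent, so $rr'$ does not cross $e$. Hence $r'<y<q$. But then $rr'$ crosses $pq$.
\end{proof}

\subsection{Reduction}\label{sec:reduction}

An instance of \textsc{Unary Bin Packing} consists of positive integers $s_1,\dots,s_n$, $m$, and $B$, written in unary. A \emph{packing} distributes $n$ items of sizes $s_1,\dots,s_n$ among $m$ bins so that each bin has total size at most $B$. Deciding whether a packing exists is NP-complete~\cite{GJ}. Adding one bin and one item of size $B$ does not change the answer, so we assume that $n\ge4k+5$. Put
\[
N=2n+6k+100,\qquad L=NB+2n+3.
\]
Item $i$ is represented by its \emph{key}, a path of length $2Ns_i+2$, one end of which is called its \emph{head}. The key has $2Ns_i$ inner edges, and $Ns_i+2$ of its vertices are at even distance from the head.

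\paragraph*{The Graph.}
We construct $G$ from the keys and vertices $a,c_0,\dots,c_m,b,v,z$. All paths added below have new internal vertices.
\begin{enumerate}
\item Join $a$ to $c_0$ by $k+1$ paths of length $4$, and join $c_m$ to $b$ in the same way. These paths are the \emph{links}.
\item For $1\le j\le m$, join $c_{j-1}$ to $c_j$ by $k$ paths of length $2L$. These are the \emph{rails} of bin $j$.
\item Make $v$ adjacent to $a$, $b$, $z$, and all heads.
\item Add $3k+2$ pendant legs at each of $a$ and $b$, one at each of $c_0$ and $c_m$, and two at each other $c_j$.
\end{enumerate}
The graph is connected and bipartite, and it has treewidth $2$ and girth $8$.

For $c\in\{a,c_0,\dots,c_m,b\}$, let $S(c)$ be the union of the following disjoint legs at $c$: the pendant legs, the first two edges of every link and rail starting at $c$, and, if $c\in\{a,b\}$, the leg $cvz$. Each of $S(a)$ and $S(b)$ has $4k+4$ legs. Each $S(c_j)$ has $2k+2$ legs and contains all edges at $c_j$.

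\paragraph*{Bundles.}
A \emph{bundle} consists of $k+1$ internally disjoint paths of the same even length between two vertices of layer~$2$. These paths are its \emph{lanes}, numbered $1,\dots,k+1$. The vertices at distance $\ell$ from the left end form \emph{column} $\ell$. We draw the bundle in one strip, with the even columns in layer~$2$. Columns are placed from left to right, and each column is ordered by lane number.

Consider the edge of lane $i$ between columns $\ell$ and $\ell+1$. It can cross only the edges of lanes $j>i$ between columns $\ell-1$ and $\ell$, and the edges of lanes $j<i$ between columns $\ell+1$ and $\ell+2$. Hence a bundle is $k$-planar, and so is a sequence of bundles placed one after another, even if consecutive bundles share an end. Up to $k+1$ pendant legs on one side of a vertex can be drawn as a subgraph of a bundle.

We will draw strips $1$ and $2$ separately. The two drawings can be combined, with no new crossings, whenever they order their common vertices in the same way.

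\begin{lemma}\label{lem:G-yes}
If a packing exists, then $G$ has a 3-layer $k$-planar drawing with $v$ in layer~$1$.
\end{lemma}
\begin{proof}
In strip $2$, draw bundles between consecutive vertices of $a,c_0,\dots,c_m,b$. The first and last bundles consist of the links. The bundle between $c_{j-1}$ and $c_j$ consists of the rails of bin $j$ and one spare lane. Use the first two and the last two edges of the spare lane for pendant legs at $c_{j-1}$ and $c_j$. This leaves $L-3=NB+2n$ of its vertices in layer~$2$. The keys of the items in bin $j$ need at most $NB+2n$ vertices in layer~$2$, so we can draw them as disjoint subpaths of the spare lane, with their heads in layer~$2$. Finally, draw $k+1$ pendant legs to the left of $a$ and $k+1$ to the right of $b$.

In strip $1$, we draw the edges at $v$ and the remaining pendant legs. At $a$, we let $k+1$ of these legs go left and $k$ go right, and we do the mirror image at $b$. Layer~$1$ contains, in this order, the middles of the left and right legs at $a$, then $v$, then the middles of the left and right legs at $b$. In layer~$2$, the ends of the pendant legs on each side of $a$ or $b$ are placed next to that vertex, in the same order as their middles. The vertex $z$ and the heads are placed between these two groups.

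Counting $avz$ and $bvz$, there are $k+1$ legs on each side of $a$ and of $b$. The only crossings in strip~$1$ are between the first edge of a leg and the second edge of another leg on the same side of the same vertex. Thus every edge has at most $k$ crossings. The two strips share only $a$, the heads, and $b$, and we order these in the same way in both.
\end{proof}

\begin{lemma}\label{lem:G-no}
If $G$ has a 3-layer $k$-matching-planar drawing, then a packing exists.
\end{lemma}
\begin{proof}
\emph{Step 1: the layers.}
Since $G$ is connected, layer~$2$ is one of its two color classes. Every leg at a vertex of layer~$2$ is a wedge, so such a vertex has at most $4k+4$ disjoint legs. The keys give $v$ at least $4k+5$ disjoint legs. Hence $v$ is not in layer~$2$, and by symmetry it is in layer~$1$. It follows that $a,b,z,c_0,\dots,c_m$ are in layer~$2$. Assume by symmetry that $a<b$.

Each of $S(a)$ and $S(b)$ must have exactly $2k+2$ legs in each strip. By Lemma~\ref{lem:barrier}(a), no wedge passes $a$ or $b$. Apply Observation~\ref{obs:pass}(a) to paths in $G-a$ and in $G-b$. It shows that all vertices of layer~$2$ lie between $a$ and $b$, except for $a$, $b$, and the ends of their pendant legs.

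\emph{Step 2: the top layer is unavailable.}
Let $S=S(a)\cup S(b)$. Suppose that an edge $xy$ of strip~$1$, with $y$ in layer~$2$, is disjoint from $S$. Then $a<y<b$. The vertex $v$ is the middle of a leg in strip~$1$ both in $S(a)$ and in $S(b)$. So Lemma~\ref{lem:barrier}(b) gives both $v<x$ and $x<v$, a contradiction.

Every vertex outside $S$ in the color class of $v$ has a neighbor outside $S$, and therefore lies in layer~$3$. Consequently, the keys, the rails, and all $S(c_j)$ lie in strip~$2$. In particular, every $c_j$ blocks strip~$2$.

\emph{Step 3: the bins.}
By Step~1, each of the $k+1$ links at $a$ begins with a right leg, and $avz$ is a right leg in strip~$1$. By Lemma~\ref{lem:capacity}, one of these links begins in strip~$2$. Call it $Q_a$. Its last two edges belong to $S(c_0)$, so all of $Q_a$ lies in strip~$2$. In the same way we obtain a link $Q_b$ at $b$.

The union of $Q_a$, $Q_b$, and the rails lies in strip~$2$. Deleting $c_j$ splits it into two components, one containing $a$ and one containing $b$. No wedge of strip~$2$ passes $c_j$, so the layer-$2$ vertices of the first component lie to the left of $c_j$, and those of the second lie to the right. Hence $a<c_0<\dots<c_m<b$, and the internal layer-$2$ vertices of the rails of bin $j$ lie between $c_{j-1}$ and $c_j$.

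Likewise, the layer-$2$ vertices of any one key lie between two consecutive vertices of $a,c_0,\dots,c_m,b$. If they lay between $a$ and $c_0$, then $Q_a$ would cross every edge of the key by Observation~\ref{obs:pass}. This is impossible, since $Q_a$ crosses at most $8k$ edges of the key. The same argument applies to $c_m$ and $b$. So each key lies between $c_{j-1}$ and $c_j$ for some $j$, and we put its item into bin $j$.

\emph{Step 4: the capacity.}
Fix $j$. Let $I$ be the set of items in bin $j$, let $K$ be the union of their keys, and let $R$ be a rail of bin $j$. Call an edge of $K\cup R$ \emph{central} if it is disjoint from $S(c_{j-1})\cup S(c_j)$. All edges of $K$ and all but six edges of $R$ are central.

By Observation~\ref{obs:pass}, a central edge is crossed by every rail of bin $j$ that does not contain it. By Lemma~\ref{lem:barrier}(b), it crosses no edge at $c_{j-1}$ or $c_j$. Thus the edges of different rails that cross it are independent.

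It follows that every edge of $K$ is crossed by $k$ independent rail edges, and so no two edges of $K$ cross. A central edge of $R$ is crossed by $k-1$ independent edges of the other rails, so it does not cross two independent edges of $K$. By Lemma~\ref{lem:volume}, it crosses at most one inner edge of $K$. Each of the other six edges of $R$ crosses at most $2k$ edges of $K$. Since $R$ crosses every edge of $K$, we obtain
\[
2N\sum_{i\in I}s_i\le 2L+12k=2NB+4n+12k+6<2N(B+1).
\]
Hence the items in $I$ have total size at most $B$.
\end{proof}

\subsection{Reduction for Trees}

Now let $k=1$, and keep $N$, $L$, the keys, and the bundles from Section~\ref{sec:reduction}. Without cycles, we need another way to close off the top layer. We add a short path that has to pass all keys. It can do so only in strip~$1$, where it takes up the room left by the edges at $v$.

\paragraph*{The Tree.}
We construct $T$ from the keys and three further disjoint paths.
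\begin{enumerate}
\item The path $P$ has length $26$, ends $a$ and $b$, and midpoint $p$.
\item The path $F$ runs from $f$ through $c_0,\dots,c_m$ to $f'$. These vertices are the \emph{marks}, and they divide $F$ into \emph{sections}. The first and last sections have length $12$, and the others have length $2L$.
\item The third path is $gvg'$.
\end{enumerate}
Add the edges $pc_0$ and $vc_0$, and join $v$ to all heads. Then add seven pendant legs at each of $a,b$, five at each of $f,f'$, three at each of $g,g'$, and two at each $c_j$. The result is a tree. Counting the legs along the three paths, we have specified eight disjoint legs at each of $a,b$, six at each of $f,f'$, and four at each of $g,g',c_0,\dots,c_m$. Below, \emph{the legs} at these vertices always means the specified ones.

\begin{lemma}\label{lem:T-yes}
If a packing exists, then $T$ has a 3-layer fan-planar drawing with $v$ in layer~$1$.
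\end{lemma}
\begin{proof}
In strip~$2$, draw one bundle for each section of $F$, with the section as its first lane. Fill the spare lanes of length $2L$ with keys and pendant legs as in Lemma~\ref{lem:G-yes}. On the spare lane from $f$ to $c_0$, put $g$ at the midpoint, and draw one pendant leg at $f$, two at $g$, and one at $c_0$. Draw two more pendant legs to the left of $f$. Further to the left, draw $a$ with two pendant legs on each side. Treat $g'$, $f'$, and $b$ symmetrically. This drawing is $1$-planar.

In strip~$1$, draw a bundle with $P$ as its first lane. Let $a=y_0,y_1,\dots,y_{13}=b$ be the layer-$2$ vertices of the spare lane. Put $f=y_3$, $g=y_6$, $g'=y_7$, and $f'=y_{10}$, and let $v$ be the vertex of this lane between $g$ and $g'$. Use the lane for the pendant legs from $a$ to $y_1$, from $f$ to $y_2$ and $y_4$, and from $g$ to $y_5$, and for their mirror images. Draw the last two pendant legs at $a$ to its left, and the last two at $b$ to its right. So far the drawing is $1$-planar. If $q$ denotes the right neighbor of $p$ on $P$, then $pq$ and $vg$ cross each other.

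Finally, insert $c_0$ and then the heads immediately to the right of $g$. The new edges at $v$ cross only $pq$, and $pc_0$ crosses only $vg$. Thus every edge crossing $pq$ contains $v$, and every edge crossing $vg$ contains $p$. All other edges have at most one crossing, so the drawing is fan-planar. The common vertices of the two strips appear in both in the order $a,f,g,c_0$, the heads, $g',f',b$, where we use the same order for the heads.
\end{proof}

\begin{lemma}\label{lem:T-no}
If $T$ has a 3-layer fan-planar drawing, then a packing exists.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:G-no}, we may assume that $v$ is in layer~$1$. Then $a,b,g,g'$ and the marks are in layer~$2$. We use the following count.
\begin{quote}
$(*)$ Suppose that a vertex $c$ of layer~$2$ has $2\ell$ disjoint legs and is passed by $r$ disjoint wedges, which together meet at most one of these legs. Then $\ell+r\le4$.
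\end{quote}
Indeed, $2\ell-1$ of the legs avoid the wedges, and $\ell$ of those go to the same side. By Lemma~\ref{lem:capacity}, each strip contains at most two of these $\ell+r$ wedges. Note also that, as $T$ is a tree, a single wedge passing $c$ meets at most one of the legs.

\emph{Step 1: the three paths are nested.}
By $(*)$, no wedge passes $a$ or $b$. Hence all layer-$2$ vertices of $F$, of the keys, and of $gvg'$ lie between $a$ and $b$. Each of them is therefore passed by a wedge of $P$.

The path $P$ meets none of the legs at $f$ or $f'$. By $(*)$, no wedge of $T-V(P)$ passes $f$ or $f'$. In $T-V(P)$, the keys and $g,g'$ are connected to $f'$ avoiding $f$, and to $f$ avoiding $f'$. So $g$, $g'$, and the layer-$2$ vertices of the keys lie between $f$ and $f'$. Each of them is therefore passed by a wedge of $F$.

Neither $P$ nor $F$ meets a leg at $g$ or $g'$. By $(*)$, no wedge of $T-V(P)-V(F)$ passes $g$ or $g'$. Since the keys are attached to $v$, their layer-$2$ vertices lie between $g$ and $g'$. Each of them is therefore passed by the wedge $gvg'$.

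\emph{Step 2: the bins.}
Suppose that a wedge of a key passes $c_j$. Then $c_j$ lies between $g$ and $g'$, so it is also passed by $gvg'$ and by a wedge of $P$. None of these three wedges meets a leg at $c_j$, which contradicts $(*)$. Hence each mark lies to the left of all layer-$2$ vertices of a given key, or to the right of all of them. Since $f$ and $f'$ lie on opposite sides of the key, so do the two ends of some section. Assign the item to one such section.

\emph{Step 3: the capacity.}
Call an edge of a key \emph{good} if it lies in strip~$2$ and is not crossed by $P$. A key edge in strip~$1$ crosses $vg$ or $vg'$ by Observation~\ref{obs:pass}(b). Therefore at most $2(26+2)=56$ key edges are not good.

Let $R$ be a section, let $I$ be the set of items assigned to it, and let $K$ be the graph formed by the good edges of their keys. Consider an edge $xy$ of $K$ with $y$ in layer~$2$. A wedge of $P$ passes $y$, and it lies in strip~$1$ because $xy$ is good. The wedge $gvg'$ also passes $y$ in strip~$1$. By Lemma~\ref{lem:capacity}, any wedge of $R$ passing $y$ lies in strip~$2$. There is such a wedge, so $R$ crosses $xy$.

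By fan-planarity, it follows that no two edges of $K$ cross. By Lemma~\ref{lem:volume}, the number of inner edges of $K$ is at most the length $|R|$ of $R$. Deleting one edge from a union of paths destroys at most three inner edges, so
\[
2N\sum_{i\in I}s_i\le |R|+168.
\]
If $|R|=12$, then $I=\emptyset$, since $2N>180$. If $|R|=2L$, the right-hand side equals $2NB+4n+174<2N(B+1)$. Thus the $m$ long sections give a packing.
\end{proof}

\subsection{Adding Layers}

Let $H$ be a connected graph with $\mu$ edges and a root vertex. To construct $H^+$, take $(2k+3)(k\mu+1)$ disjoint copies of $H$ and join their roots to a new root.

\begin{lemma}\label{lem:lift}
If $H$ has an $h$-layer $k$-planar (resp.\ fan-planar) drawing with its root in layer~$1$, then $H^+$ has such a drawing on $h+1$ layers. If $H^+$ has an $(h+1)$-layer $k$-matching-planar drawing, then $H$ has an $h$-layer $k$-matching-planar drawing.
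\end{lemma}
\begin{proof}
For the first claim, draw the copies side by side and put the new root above them.

For the second, it suffices to find a copy that misses layer~$1$ or layer~$h+1$. Suppose that there is none. Each edge is crossed by at most $k$ copies, so each copy crosses at most $k\mu$ others. We can therefore greedily choose $M=2k+3$ copies $H_1,\dots,H_M$, no two of which cross.

In $H_i$, choose a path $P_i$ from a vertex $p_i$ in layer~$1$ to layer~$h+1$, with no internal vertex in either of these layers. Number the copies so that $p_1<\dots<p_M$. For $1<i<M$, the drawing of $P_i$ separates $p_1$ from $p_M$ in the region bounded by the top and bottom lines. The copies $H_1$ and $H_M$, together with the two edges joining them to the new root, form a connected graph. So $P_i$ crosses one of these two edges. There are $2k+1$ such paths $P_i$, and hence one of the two edges is crossed by $k+1$ independent edges, a contradiction.
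\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gap} and~\ref{thm:trees}]
Root $G$ and $T$ at $v$, and apply the construction $H\mapsto H^+$ to each of them $h-3$ times, with $k=1$ for $T$. For fixed $h$ and $k$, this takes polynomial time. It preserves the treewidth, and it turns trees into trees. Hardness now follows from Lemmas~\ref{lem:G-yes}--\ref{lem:lift}. Membership in NP is immediate, since a drawing is given by an order on each layer.
\end{proof}

In the drawings constructed above, the layer of a vertex does not depend on the packing. Hence both theorems also hold when the layers are prescribed.

\section{Two Layers}

In this section, we prove Theorem~\ref{thm:meta}. Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices.

\subsection{Degree Bound}

Two vertices are \emph{twins} if they have the same open neighborhood. The \emph{twin-degree} of $G$ is the largest number of twin classes contained in the neighborhood of one vertex. The algorithms in~\cite{KO,ORS} delete superfluous twins, which is not safe for an arbitrary class $\mathcal C$. We keep all twins and bound only the number of classes.

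\begin{lemma}\label{lem:twin}
If $G$ has a 2-layer drawing without a $t$-grid, then its twin-degree is at most $4t+2^{4t}$.
\end{lemma}
\begin{proof}
Suppose that a vertex $c$ has $2t$ disjoint right legs $cu_iw_i$, where $u_1<\dots<u_{2t}$. Then the matching $\{u_iw_i: i\le t\}$ and the edges $cu_j$ with $j>t$ form a $t$-grid. The same holds for left legs, so $c$ has fewer than $4t$ disjoint legs.

Take a maximal family of disjoint legs at $c$, with set of middles $U$ and set of ends $W$. By maximality, every $u\in N(c)\setminus U$ satisfies $N(u)\subseteq W\cup\{c\}$. Thus $N(c)$ contains at most $|U|+2^{|W|}$ twin classes.
\end{proof}

It remains to give an algorithm for graphs of twin-degree at most a constant $d$. We do so for every fixed $h$.

\subsection{Algorithm}

Put $w=2t(h-1)$. A set $A\subseteq V$ is \emph{narrow} if the edges between $A$ and $V\setminus A$ have a vertex cover of size at most $w$. A \emph{sweep} of a drawing is a linear order of $V$ that extends the order of every layer. The next lemma is in the spirit of the pathwidth bounds in~\cite{BCK,ORS,Wood}.

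\begin{lemma}\label{lem:sweep}
Every $h$-layer drawing without a $t$-grid has a sweep all of whose prefixes are narrow.
\end{lemma}
\begin{proof}
We grow a prefix $A$ one vertex at a time. For layers $i,j$ with $|i-j|=1$, let $E_{ij}$ be the set of edges from a vertex of $A$ in layer $i$ to a vertex outside $A$ in layer $j$. Let $\nu_{ij}$ be its matching number. We maintain $\nu_{ij}\le t$ for all such pairs. By K\H{o}nig's theorem, this makes $A$ narrow.

Draw an arrow from layer $i$ to layer $j$ if $\nu_{ij}=t$. In this case, layer $j$ has a vertex outside $A$. Every edge of $E_{ij}$ crosses every edge of $E_{ji}$, so two opposite arrows would give a $t$-grid.

If $A\ne V$, start at a layer that has a vertex outside $A$ and follow arrows. We never turn back, so we reach a layer $i$ that has a vertex outside $A$ and no outgoing arrow. Add its leftmost such vertex to $A$. This increases each $\nu_{ij}$ by at most one, and it increases none of the other values.
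\end{proof}

Fix an order within each twin class. A set is \emph{canonical} if it meets every twin class in an initial segment. Every permutation within twin classes is an automorphism of $G$. Hence, if $G$ has a drawing in $\mathcal C$, then it has one with a sweep whose prefixes are all narrow and canonical. We enumerate these sets through the components left by a small separator, as in Saxe's algorithm for bandwidth~\cite{Saxe} and in~\cite{KOW}.

\begin{lemma}\label{lem:few}
For fixed $w$ and $d$, the narrow canonical sets of a connected graph of twin-degree at most $d$ can be listed in time $n^{O(wd)}$.
\end{lemma}
\begin{proof}
Let $Q$ be the graph obtained from $G$ by merging each twin class into one vertex. It is connected and has maximum degree at most $d$. Let $A$ be narrow and canonical, and let $Z$ be a vertex cover of size at most $w$ for the edges leaving $A$. Let $\mathcal Z$ be the set of twin classes that meet $Z$ or contain a neighbor of a vertex in $Z$. Then $|\mathcal Z|\le w(d+1)$, and $Q-\mathcal Z$ has at most $d|\mathcal Z|+1$ components.

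No edge incident with a class outside $\mathcal Z$ has an end in $Z$, so no such edge leaves $A$. The vertices of a twin class have a common neighbor. It follows that the classes in any one component of $Q-\mathcal Z$ lie entirely inside $A$ or entirely outside $A$.

Thus $A$ is determined by $Z$, the sizes of its intersections with the classes in $\mathcal Z$, and one bit for each component. We try all these choices, and we test each resulting set for narrowness by bipartite matching.
\end{proof}

To test membership in $\mathcal C$, we encode a sweep as a word, in the manner of a clique-width expression~\cite{CMR}. We then use the theorem of B\"uchi, Elgot, and Trakhtenbrot (see~\cite{Buchi}): the words over a finite alphabet that satisfy a given MSO sentence are exactly those accepted by some finite automaton.

\begin{lemma}\label{lem:alg}
Fix $h$, $t$, $d$, and $\mathcal C$ as in Theorem~\ref{thm:meta}. Whether a connected graph of twin-degree at most $d$ has a drawing in $\mathcal C$ can be decided in time $n^{O(htd)}$.
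\end{lemma}
\begin{proof}
Let $A$ be narrow, with vertex cover $Z$ as above. If $u\in A\setminus Z$, then $N(u)\setminus A\subseteq Z$. Hence the sets $N(u)\setminus A$ with $u\in A$ take at most $\Lambda=w+2^w$ distinct values. For each $A$, number these values in a fixed way, and let the \emph{label} $\lambda_A(u)\in\{1,\dots,\Lambda\}$ be the number of $N(u)\setminus A$.

Build a directed graph whose nodes are the narrow canonical sets. Whenever $A$ and $A'=A\cup\{u\}$ are distinct nodes, add an arc from $A$ to $A'$ for each layer $i$. This arc carries the letter $(i,J,\rho,\lambda)$, where
\begin{itemize}
\item $J$ is the set of labels $\lambda_A(x)$ of the neighbors $x\in A$ of $u$;
\item $\rho$ maps $\lambda_A(x)$ to $\lambda_{A'}(x)$ for all $x\in A$, and maps unused labels to $1$; and
\item $\lambda=\lambda_{A'}(u)$.
\end{itemize}
Vertices with the same label have the same neighbors outside $A$. Thus $\rho$ is well defined, and $x\in A$ is adjacent to $u$ if and only if $\lambda_A(x)\in J$. The alphabet has constant size.

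A directed path from $\emptyset$ to $V$ gives an order $u_1,\dots,u_n$ of $V$, a layer for each vertex, and a word whose $\alpha$-th letter $(i_\alpha,J_\alpha,\rho_\alpha,\lambda_\alpha)$ belongs to $u_\alpha$. The layers and the orders within them can be read directly from the word. For $\alpha<\beta$, the vertices $u_\alpha$ and $u_\beta$ are adjacent if and only if
\[
\rho_{\beta-1}\circ\dots\circ\rho_{\alpha+1}(\lambda_\alpha)\in J_\beta .
\]
This condition is MSO-definable on words, by quantifying over $\Lambda$ sets of positions that record the successive labels of $u_\alpha$. Consequently, one fixed MSO sentence on words expresses that every edge joins consecutive layers and that the resulting drawing belongs to $\mathcal C$. Let $\mathcal A$ be a finite automaton for this sentence.

An accepted path yields a drawing of $G$ in $\mathcal C$. Conversely, if such a drawing exists, then Lemma~\ref{lem:sweep} and the remark after it give an accepted path. We find one by a search in the product of the directed graph with $\mathcal A$. The time bound follows from Lemma~\ref{lem:few}.
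\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
For (a), reject if the twin-degree exceeds the bound of Lemma~\ref{lem:twin}, and otherwise apply Lemma~\ref{lem:alg}. For (b), note that the twin-degree is at most the maximum degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $h\ge3$ follows from Theorem~\ref{thm:gap}, with $k=1$ for fan-planarity. For $h=2$, the $k$-planar, $k$-matching-planar, and min-$k$-planar drawings contain no $(k+1)$-grid. Each of these classes is defined by forbidding finitely many subdrawings, so it is MSO-definable. Connected components can be drawn side by side and hence tested separately. Now Theorem~\ref{thm:meta}(a) applies.
\end{proof}

\section{Conclusions}

We showed that the boundary of tractability for layered fan-planarity, $k$-planarity, and $k$-matching-planarity lies between two and three layers. On two layers, our general algorithm runs in time $n^{2^{O(t)}}$, so it classifies problems and does not compete with the specialized algorithms. Some dependence of the exponent on $t$ is necessary unless $\mathrm{FPT}=\mathrm W[1]$, because 2-layer $k$-planarity is W[1]-hard with parameter $k$~\cite{KOW}. It would be interesting to know whether the exponent can be made polynomial in $t$.

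Our reductions leave three cases open. The first is $k$-planarity of trees on a fixed number $h\ge3$ of layers. The second is min-$k$-planarity on three layers, where a single edge of the frame could cross a whole key. The third is the variant in which the layers are not prescribed and edges may skip layers.

\subsection*{AI Usage Statement}

The results and the text of this paper were produced by Claude, an AI model developed by Anthropic.

\end{document}
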